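\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FZ}{\mathsf{FZ}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{A converse to the Faber-Zagier relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Faber-Zagier relations say that certain explicit $\kappa$ polynomials vanish on $\MM_g$ when an inequality and a parity condition hold. We prove converse statements in every codimension. Given the parity condition, the inequality is necessary for every genus and every partition, outside two trivial ranges. On the span of an explicit family of Faber-Zagier polynomials of both parities, the Faber-Zagier relations are the only linear relations. The results hold in Chow, in cohomology, and in the Gorenstein quotient.
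\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Tautological rings}
Let $g\ge2$, and let $R^*(\MM_g)$ be the subring of the rational Chow ring of $\MM_g$ generated by the classes $\kappa_i$, with $\kappa_0=2g-2$. By \cite{L}, the ring vanishes above degree $g-2$. In degree $g-2$, there is the nonzero evaluation
$$\epsilon(f)=\int_{\overline{\MM}_g}f\,\lambda_g\lambda_{g-1}\,,$$
see \cite{F}. Dividing by the kernel of the pairing $\epsilon(f_1f_2)$ gives the Gorenstein quotient $R^*_{\mathrm G}(\MM_g)$. The evaluation factors through cohomology (see \cite[Section 1]{Pix}), so there are surjections
\begin{equation}\label{rings}
R^*(\MM_g)\longrightarrow RH^*(\MM_g)\longrightarrow R^*_{\mathrm G}(\MM_g)\,.
\end{equation}

\subsection{Faber-Zagier relations}
Throughout, $\sigma$ denotes a partition, possibly empty, with no part congruent to $2$ modulo $3$. Its size is $|\sigma|$ and its length is $\ell(\sigma)$. Let
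$$A(t)=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\,t^i,\qquad
B(t)=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\,\frac{6i+1}{6i-1}\,t^i,$$
$$\Psi=A+\sum_{k\ge1}p_{3k}\,t^kA+\sum_{k\ge0}p_{3k+1}\,t^kB\,.$$
Write $\{\sum c_it^i\}_\kappa=\sum c_i\kappa_it^i$ and $\pp^\sigma=\prod_i p_{\sigma_i}$. The \emph{Faber-Zagier polynomials} are the coefficients
$$\FZ(r,\sigma)=\big[\exp(-\{\log\Psi\}_\kappa)\big]_{t^r\pp^\sigma}\,.$$
Pandharipande and Pixton \cite[Theorem 1]{PP} proved that $\FZ(r,\sigma)=0$ in $R^r(\MM_g)$ whenever both of the following conditions hold:
\begin{align}
3r&>g-1+|\sigma|\,,\tag{I}\\
g&\equiv r+|\sigma|+1\pmod 2\,.\tag{P}
\end{align}
They conjectured that these span all relations \cite[Conjecture 2]{PP}.

There are two further, trivial, reasons for $\FZ(r,\sigma)$ to vanish. If $r>g-2$, the group $R^r(\MM_g)$ is zero. If $r$ is less than
$$h(\sigma)=\sum_i\lfloor\sigma_i/3\rfloor\,,$$
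the polynomial is identically zero.

\subsection{The converse}
Our first result places no restriction on the size or length of $\sigma$ beyond the trivial one.

\begin{Theorem}\label{one}
Let $h(\sigma)\le r\le g-2$, and work in any of the rings \eqref{rings}.
\begin{enumerate}
\item[(a)] If \textup{(P)} holds, then $\FZ(r,\sigma)=0$ if and only if \textup{(I)} holds.
\item[(b)] If \textup{(P)} fails and $r=g-2$, then $\FZ(r,\sigma)\ne0$.
\end{enumerate}
\end{Theorem}

The second result treats both parities in every codimension, and concerns linear combinations. Let $\mathcal S(g,r)$ be the set of $\sigma$ satisfying
$$|\sigma|+2\ell(\sigma)\le g-2-r\qquad\text{and}\qquad|\sigma|+\ell(\sigma)\le r\,.$$

\begin{Theorem}\label{two}
Let $0\le r\le g-2$ and $c_\sigma\in\Q$. In any of the rings \eqref{rings},
$$\sum_{\sigma\in\mathcal S(g,r)}c_\sigma\,\FZ(r,\sigma)=0$$
holds if and only if every $\sigma$ with $c_\sigma\neq0$ satisfies \textup{(I)} and \textup{(P)}.
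\end{Theorem}

In particular, the completeness conjecture holds on the span of these polynomials. For $r\ge(g-2)/2$, the second condition defining $\mathcal S(g,r)$ follows from the first. The number of classes which Theorem \ref{two} proves independent is then
$$\exp\Big(\big(\tfrac{2\pi}{3}+o(1)\big)\sqrt{g-r}\Big)\qquad\text{as }g-r\to\infty\,.$$
To see this, apply the usual partition asymptotics to partitions with all parts at least $K$, and let $K$ grow.

\subsection{What remains open}
We do not prove the completeness conjecture. Our proofs detect classes by pairing with multiples of $\lambda_g\lambda_{g-1}$, and by \cite{Pix} such multiples do not detect all of $R^*(\MM_g)$. We also leave open whether $\FZ(r,\sigma)$ can vanish when (P) fails, $h(\sigma)\le r<g-2$, and $\sigma\notin\mathcal S(g,r)$.

\subsection{Plan of the paper}
In Section \ref{res}, the pairing is written as a residue. In Section \ref{cub}, the residue is computed for $\Psi$ in terms of the roots of a cubic. Theorem \ref{one} is proved in Section \ref{pos}, using the interlacing of zeros of orthogonal polynomials and a $2$-adic estimate. In Section \ref{nor}, we construct test classes whose pairing with the Faber-Zagier polynomials is triangular, and deduce Theorem \ref{two}.

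\subsection{History}
As recounted in \cite{PP}, Faber and Zagier found their relations in the Gorenstein quotient, where they were proved to hold in 2002. Faber's computations show completeness for $g\le23$. There are no relations in degrees at most $g/3$ \cite{B}. Pixton \cite{Pix} recently proved completeness for $g=25$, and so disproved the Gorenstein conjecture. Kong \cite[Section 4.2]{K} reports machine-generated arguments, not yet validated, for completeness when $g\le40$ or $5r+1\le2g$. Theorems \ref{one} and \ref{two} apply in all genera, and also above the middle degree.

The residue formula of Section \ref{res} is a generating function form of Faber's proportionalities \cite{F}. The resulting intersection matrices were studied by Liu and Xu \cite{LX}. The cubic of Section \ref{cub} comes from the interpretation of $A$ and $B$ by Airy integrals, for which see \cite{BJP}.

\section{The pairing as a residue}\label{res}

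\subsection{Evaluation}
We use two known formulas. Let $\pi:\overline{\MM}_{g,n}\to\overline{\MM}_g$ forget the markings. First,
\begin{equation}\label{push}
\pi_*\prod_{i=1}^n\psi_i^{k_i+1}=\sum_{w\in S_n}\ \prod_{c\text{ a cycle of }w}\kappa_{\sum_{i\in c}k_i}\,.
\end{equation}
Second, for $k_i\ge0$ with sum $g-2$,
\begin{equation}\label{faber}
\int_{\overline{\MM}_{g,n}}\prod_{i=1}^n\psi_i^{k_i+1}\,\lambda_g\lambda_{g-1}
=c_g\,\frac{(2g-2)_n}{\prod_i(2k_i+1)!!}\,,
\end{equation}
where $c_g\ne0$ depends only on $g$, and $(a)_n=\Gamma(a+n)/\Gamma(a)$. Formula \eqref{faber} was conjectured in \cite{F} and follows from \cite{GP,Gi}. Both formulas are recalled in \cite[Section 0.3]{PP}.

For a series $Y=\sum Y_kt^k$ with coefficients in a $\Q$-algebra, define
$$\widehat Y=\sum_{k\ge0}\frac{Y_k}{(3/2)_k}\,x^{k+1/2}\,.$$
Multiplication by $t$ becomes integration: $\widehat{tY}=\int_0^x\widehat Y\,dx$. When $\epsilon$ is applied to a series, we set $t=1$ and keep the part of degree $g-2$.

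\begin{Lemma}\label{socle}
If $Y_0$ is invertible, then
$$\epsilon\big(\exp(-\{\log Y\}_\kappa)\big)=2^{2-g}c_g\,\Res_{x=0}\ \widehat Y^{\,2-2g}\,dx\,.$$
\end{Lemma}

\begin{proof}
Both sides are homogeneous of degree $2-2g$ in $Y$, so assume $Y_0=1$. By \eqref{push} and the exponential formula,
$$\exp(-\{\log Y\}_\kappa)\big|_{t=1}=\sum_{n\ge0}\frac1{n!}\,\pi_*\prod_{i=1}^n\psi_i\big(1-Y(\psi_i)\big)\,.$$
By \eqref{faber} and the binomial series, its evaluation is $c_g$ times the coefficient of $x^{g-2}$ in $\big(\sum_kY_kx^k/(2k+1)!!\big)^{2-2g}$. Now use $(2k+1)!!=2^k(3/2)_k$.
\end{proof}

\subsection{Test classes}
For $a\geq 1$, let $u_a=\widehat{t^aY}/\widehat Y$, and give $u_a$ weight $a$.

\begin{Lemma}\label{test}
For every polynomial $D\in\Q[u_1,u_2,\ldots]$ of weight $j$, there is a class $\alpha_D\in R^j(\MM_g)$ such that, for all $Y$ with $Y_0$ invertible,
$$\epsilon\big(\alpha_D\cdot\exp(-\{\log Y\}_\kappa)\big)=\Res_{x=0}\ \widehat Y^{\,2-2g}\,D(u)\,dx\,.$$
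\end{Lemma}

\begin{proof}
Apply Lemma \ref{socle} to $Y\cdot(1+\sum q_at^a)$. The class on the left is multiplied by $\exp(-\{\log(1+\sum q_at^a)\}_\kappa)$, and the form on the right by $(1+\sum q_au_a)^{2-2g}$. The coefficient of $q_{a_1}\cdots q_{a_n}$ in the first factor is a $\kappa$ polynomial of degree $\sum a_i$. In the second, it is a nonzero multiple of $u_{a_1}\cdots u_{a_n}$.
\end{proof}

\section{The cubic}\label{cub}

\subsection{Normalization}
Rescaling $t$ and the variables $p_s$ multiplies each $\FZ(r,\sigma)$ by a nonzero constant and does not affect the theorems. We may therefore take
$$\Psi=\Psi_0+\sum_sp_s\Psi_s\,,\qquad\Psi_{3k}=t^kA\big(\tfrac{-t}{864}\big)\,,\qquad\Psi_{3k+1}=-t^kB\big(\tfrac{-t}{864}\big)\,.$$
Since $\frac{(6i)!}{(3i)!(2i)!}=432^i(\frac16)_i(\frac56)_i/i!$, we have
$$\widehat{\Psi}_0=\sqrt x\ {}_2F_1\big(\tfrac16,\tfrac56;\tfrac32;-\tfrac x2\big)\,,\qquad
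\widehat{\Psi}_1=\sqrt x\ {}_2F_1\big(-\tfrac16,\tfrac76;\tfrac32;-\tfrac x2\big)\,.$$
Put $x=\cosh3\vartheta-1$, $m=\cosh\vartheta$, and $v=\sinh^2\vartheta$. With $\tau(y)=4y^3-3y$,
$$m^2=1+v\,,\qquad x=\tau(m)-1\,,\qquad dx=\frac{3(4v+3)}{2m}\,dv\,.$$
In particular, $v$ is a local coordinate at $x=0$. The classical identity
$${}_2F_1\big(\tfrac{1-a}2,\tfrac{1+a}2;\tfrac32;-\sinh^2\varphi\big)=\frac{\sinh a\varphi}{a\sinh\varphi}\,,$$
with $\varphi=3\vartheta/2$ and $a=\frac23,\frac43$, gives
$$\widehat\Psi_0=3\sqrt{v/2}\,,\qquad\widehat\Psi_1=m\,\widehat\Psi_0\,.$$

From now on, $j=g-2-r$, the $u_a$ are evaluated at $Y=\Psi$, and $Z=\widehat\Psi/\widehat\Psi_0$. For $D$ of weight $j$, define
\begin{equation}\label{pair}
\langle D,\sigma\rangle=\Res_{v=0}\ v^{1-g}\,\frac{4v+3}{m}\,\big[Z^{2-2g}D(u)\big]_{\pp^\sigma}\,dv\,.
\end{equation}
By Lemma \ref{test}, $\langle D,\sigma\rangle$ equals $\epsilon(\alpha_D\cdot\FZ(r,\sigma))$ up to a nonzero factor depending only on $g$. We obtain the following criterion.

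\begin{Proposition}\label{crit}
If $\sum c_\sigma\FZ(r,\sigma)=0$ in one of the rings \eqref{rings}, then $\sum c_\sigma\langle D,\sigma\rangle=0$ for all $D$ of weight $j$.
\end{Proposition}

\subsection{Integrals between two roots}
Let $y=y(\xi)=-\frac12(m+\xi\sqrt{-3v})$. Then
$$\tau(m)-\tau(y)=(1-\xi^2)(\mu+\eta\xi)\,,\qquad\mu=\tfrac92vm\,,\quad\eta=\tfrac32v\sqrt{-3v}\,.$$
For a polynomial $\phi$ in $\xi$ (or in $y$) and $b\ge0$, set
$$M_b[\phi]=\frac1{2\,b!}\int_{-1}^1(1-\xi^2)^b(\mu+\eta\xi)^b\,\phi\,d\xi\,.$$
Integration by parts in $y$ shows that, for every polynomial $\Phi(y)$,
\begin{equation}\label{parts}
M_{b+1}[\Phi']=M_b[\tau'\,\Phi]\,.
\end{equation}
Define $\phi_0=1$, $\phi_1=-2y$, and $\phi_{s+3}=\tau'\int_0^y\phi_s\,dy$. Then $\phi_s\in\Q[y]$ has degree exactly $s$.

\begin{Lemma}\label{mom}
We have $\widehat{t^b\Psi_s}=\widehat\Psi_0\,M_b[\phi_s]$.
\end{Lemma}

\begin{proof}
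By \eqref{parts}, it suffices to take $s\in\{0,1\}$. The case $b=0$ is clear. The right side is a fixed constant times
$$\int_{y(1)}^{y(-1)}\frac{(x+1-\tau(y))^b}{b!}\,\phi_s(y)\,dy\,.$$
The integral vanishes at $x=0$. For $b\ge1$ the integrand vanishes at both endpoints, so $d/dx$ lowers $b$ by one. The result follows by induction.
\end{proof}

Write $s=3k+\delta$ with $\delta\in\{0,1\}$, and define $P_s$ by $\widehat\Psi_s=v^kP_s\,\widehat\Psi_0$. By Lemma \ref{mom},
\begin{equation}\label{P}
P_s=\frac{(9/2)^k}{2\,k!}\int_{-1}^1(1-\xi^2)^k\big(m+\xi\sqrt{-v/3}\big)^k\big(m+3\xi\sqrt{-v/3}\big)^\delta\,d\xi\,.
\end{equation}
Thus $P_s\in\Q[m,v]$ is homogeneous of degree $k+\delta$, where $\deg m=1$ and $\deg v=2$. For example, $P_0=1$, $P_1=m$, and $P_3=3m$. We have
$$Z=1+\sum_sp_s\,v^{\lfloor s/3\rfloor}P_s\,.$$

Apply \eqref{parts} to $\Phi=y$ and $\Phi=y^2$. Use
$$y\tau'=3\tau+6y\,,\qquad y^2\tau'=3y\tau+\tfrac12\tau'+\tfrac32\,,$$
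together with $M_b[\tau']=0$ and $M_b[(\tau(m)-\tau)\phi]=(b+1)M_{b+1}[\phi]$. Since $\tau(m)=m(1+4v)$, the result is
\begin{equation}\label{rec}
\begin{aligned}
(3k+4)\,vP_{3k+3}&=3\big(m(1+4v)P_{3k}-P_{3k+1}\big)\,,\\
(3k+5)\,vP_{3k+4}&=3\big(m(1+4v)P_{3k+1}-P_{3k}\big)\,.
\end{aligned}
\end{equation}

\section{Positivity}\label{pos}

\subsection{Interlacing}
Using $m^2=1+v$, an even or odd polynomial in $m$ can be written uniquely as $f(v)$ or $mf(v)$. Call it \emph{nonnegative} if all coefficients of $f$ are nonnegative. Call it \emph{positive} if $f\neq0$ and all coefficients of $f$ up to its degree are positive. Both properties are preserved by products.

\begin{Lemma}\label{inter}
The polynomial $P_{3k+\delta}$ is positive, of degree exactly $k+\delta$ in $m$. Moreover, $mP_{3k}-P_{3k+1}$ and $mP_{3k+1}-P_{3k}$ are nonnegative and divisible by $v$.
\end{Lemma}

\begin{proof}
On $x>0$, the function $\widehat\Psi_{3k+\delta}$ is the $k$-fold integral of the positive function $\widehat\Psi_\delta$, which grows like $x^{(1+\delta)/3}$. Hence $P_{3k+\delta}>0$ for $v>0$, and its degree in $m$ is exactly $k+\delta$. By \eqref{P}, $P_{3k}$ and $P_{3k+1}$ take the same positive value at $v=0$, $m=1$.

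Let $\omega=m^2+v/3$ and
$$J_q=\int_{-1}^1(1-\xi^2)^k\big(m+\xi\sqrt{-v/3}\big)^q\,d\xi\,.$$
Integrating the derivative of $(1-\xi^2)^{k+1}(m+\xi\sqrt{-v/3})^q$ gives the Gegenbauer recurrence
$$(2k+q+2)J_{q+1}=2(k+q+1)\,mJ_q-q\,\omega J_{q-1}\,.$$
Up to a common positive factor, $P_{3k}$ is $J_k$ and $P_{3k+1}$ is
$$3J_{k+1}-2mJ_k=\frac{(6k+2)\,mJ_k-3k\,\omega J_{k-1}}{3k+2}\,.$$

Regard $J_0,\ldots,J_k,P_{3k+1}$ as homogeneous polynomials in $m$ and $\omega$, and set $\omega=1$. They have positive leading coefficients and satisfy a three-term recurrence of orthogonal polynomial type. Their zeros are therefore real, simple, and interlacing, and are symmetric about $0$. All these polynomials are positive at $m=1$. By interlacing and induction, all their zeros are less than $1$.

Return to $m^2=1+v$. A pair of zeros $\pm\zeta$ contributes the factor
$$m^2-\zeta^2\omega=(1-\zeta^2)(1+\theta v)\,,\qquad\theta=\frac{1-\frac43\zeta^2}{1-\zeta^2}\,,$$
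where $\theta<1$ decreases with $\zeta^2$. For the zeros of $P_{3k}$ and $P_{3k+1}$, the first paragraph forces $\theta>0$. Positivity follows.

Let $\theta_i$ and $\theta_i'$ be the numbers so attached to $P_{3k}$ and $P_{3k+1}$. Interlacing gives
$$0<\theta_1'<\theta_1<\theta_2'<\theta_2<\cdots<1\,.$$
Treat a factor $m^2=1+v$ as an additional value $\theta=1$. Matching $\theta_i'$ with $\theta_i$ shows that $mP_{3k}-P_{3k+1}$ is nonnegative. Matching $\theta_i$ with $\theta'_{i+1}$ shows the same for $mP_{3k+1}-P_{3k}$. Both differences vanish at $v=0$.
\end{proof}

\begin{Lemma}\label{R}
For $s\ge1$, the polynomial $Q_s=3mP_s-P_{s+3}$ is nonnegative.
\end{Lemma}

\begin{proof}
By Lemma \ref{inter},
$$C=(mP_{3k}-P_{3k+1})/v\qquad\text{and}\qquad G=(mP_{3k+1}-P_{3k})/v$$
are nonnegative. We have $P_{3k}=G+mC$ and $P_{3k+1}=mG+C$. Substituting in \eqref{rec} yields
\begin{align*}
Q_{3k}&=\tfrac3{3k+4}\big((3k-1)\,mP_{3k}+mG+vC\big)&&(k\ge1)\,,\\
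Q_{3k+1}&=\tfrac3{3k+5}\big(3k\,mP_{3k+1}+vG+mC\big)&&(k\ge0)\,.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{one}}
The vanishing under (I) and (P) is \cite[Theorem 1]{PP}. For the nonvanishing, we apply Proposition \ref{crit} with $D=u_1^j$. We have
$$u_1=v\Big(3m-Z^{-1}\sum_sp_s\,v^{\lfloor s/3\rfloor}Q_s\Big)\,.$$
Let $h=h(\sigma)$, and let $W$ be the coefficient of $\pp^\sigma$ in
$$\Big(1-\sum p_sP_s\Big)^{2-2g}\Big(3m+\frac{\sum p_sQ_s}{1-\sum p_sP_s}\Big)^j\,.$$
Then \eqref{pair} becomes
\begin{equation}\label{W}
\langle u_1^j,\sigma\rangle=(-1)^{\ell(\sigma)}\Big[\frac{(4v+3)\,W}{m}\Big]_{v^{r-h}}\,.
\end{equation}

The polynomial $W$ is homogeneous in $m$ and $v$ of degree
$$N=j+|\sigma|-2h\,.$$
By Lemmas \ref{inter} and \ref{R}, $W$ is a sum of nonnegative terms. One of them is a positive multiple of $m^j\prod_iP_{\sigma_i}$. Hence $W$ is positive, of degree exactly $N$ in $m$.

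Condition (P) says that $N$ is odd. In that case $(4v+3)W/m$ is a polynomial in $v$ of degree $(N+1)/2$, with all coefficients positive. Since $r\ge h$, the number \eqref{W} is nonzero exactly when $2(r-h)\le N+1$. The latter is equivalent to $3r\le g-1+|\sigma|$, which proves (a).

For (b), we have $j=0$ and $N$ is even. Now $W$ is a nonzero multiple of $\prod_iP_{\sigma_i}$. The ratios
$$\frac{\int_{-1}^1(1-\xi^2)^k\xi^{2l}\,d\xi}{\int_{-1}^1(1-\xi^2)^k\,d\xi}=\frac{(1/2)_l}{(k+3/2)_l}$$
are quotients of odd integers. By \eqref{P}, $(4v+3)W$ is therefore a nonzero multiple of a polynomial $\sum w_iv^i$ with $2$-integral coefficients and $w_0=1$. Up to a nonzero factor, \eqref{W} is
$$\sum_{i=0}^{n}w_i\binom{-1/2}{n-i}\,,\qquad n=r-h\,.$$
The $2$-adic valuation of $\binom{-1/2}{n}$ is $-n-\operatorname{ord}_2(n!)$, which strictly decreases with $n$. So the term $i=0$ has smaller valuation than every other term, and the sum is nonzero. \qed

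\section{Triangular test classes}\label{nor}

\subsection{Change of variables}
Define polynomials $D_a\in\Q[u_1,u_2,\ldots]$ of weight $a$ by the equations
\begin{equation}\label{D}
u_b=\sum_{n=1}^b\frac{b!\,[f^n]_{T^b}}{n!\,(3/2)_{2b-n}}\,,\qquad f=\sum_{a\ge1}D_aT^a\,,\qquad b\ge1\,.
\end{equation}
The right side is a nonzero multiple of $D_b$ plus a polynomial in the earlier $D_a$, so there is a unique solution.

\begin{Proposition}\label{tri}
Let $s\ge1$ with $s\not\equiv2\pmod3$. Evaluated at $Y=\Psi$, the polynomial $D_{s+2}$ vanishes at $\pp=0$. Its part linear in $\pp$ involves only the variables $p_{s'}$ with $s'\ge s$. The coefficient of $p_s$ is a nonzero constant times $v^{2s+3}$.
\end{Proposition}

To prove the Proposition, we expand the sequences $(M_b[\xi^n])_{b\ge0}$ in a suitable basis. For $c\ge0$ and $e\ge-1$, define the sequence
$$L_{c,e}(b)=\sum_{\substack{i\ge0\\ c+2i\le b}}\frac{b!\ \mu^{b-c-2i}\,(\eta^2/4)^i}{(b-c-2i)!\ i!\ (3/2)_{b+e+i}}\,,\qquad b\ge0\,,$$
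and let $K_c=L_{c,c-1}$.

\begin{Lemma}\label{expand}
There are $\lambda_0,\ldots,\lambda_{n+2}\in\Q[\mu,\eta]$, independent of $b$, for which
$$M_b[\xi^n]=\sum_{c=0}^{n+2}\lambda_c\,K_c(b)\,.$$
If $n\not\equiv2\pmod3$, then $\lambda_{n+2}$ is a nonzero constant times $\eta^{n+2}$.
\end{Lemma}

\begin{proof}
Expand $(\mu+\eta\xi)^b$ and use the beta integral
$$\frac1{2\,b!}\int_{-1}^1(1-\xi^2)^b\xi^{2l}\,d\xi=\frac{(2l)!}{4^l\,l!\,(3/2)_{b+l}}\,.$$
For $a+n=2l$, the coefficient of $\alpha^a\beta^n$ in $e^{(\alpha+\beta)^2}=e^{\alpha^2}e^{2\alpha\beta}e^{\beta^2}$ gives
$$\frac{(2l)!}{l!\,a!\,n!}=\sum_{\substack{q,i\\ n-2q+2i=a}}\frac{2^{n-2q}}{q!\,(n-2q)!\,i!}\,.$$
Together, these yield
\begin{equation}\label{ML}
M_b[\xi^n]=\sum_{0\le q\le n/2}\frac{n!}{4^q\,q!\,(n-2q)!}\Big(\frac\eta2\Big)^{n-2q}L_{n-2q,\,n-q}(b)\,.
\end{equation}

Next, for $c,e\ge0$,
\begin{equation}\label{LL}
(c+e+\tfrac12)\,L_{c,e}=L_{c,e-1}-\mu\,L_{c+1,e}-\tfrac34\eta^2\,L_{c+2,e+1}\,.
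\end{equation}
Indeed, the three terms on the right multiply the $i$th summand of $L_{c,e}$ by $b+e+i+\frac12$, by $-(b-c-2i)$, and by $-3i$.

Each term on the right of \eqref{LL} lowers $e-c$ by one. The last term preserves $2e-c$, and the other two lower it. After $q+1$ steps, $L_{n-2q,n-q}$ is a combination of the $K_c$ with $c\le n+2$. The sequence $K_{n+2}$ arises only by taking the last term at every step. Its coefficient is
$$\frac{(-3\eta^2/4)^{q+1}}{\prod_{l=0}^q(2n+\frac12-3l)}\,.$$
Inserting this in \eqref{ML}, we find
$$\lambda_{n+2}=\frac{-3\,(\eta/2)^{n+2}}{2n+\frac12}\ {}_2F_1\big(-\tfrac n2,\tfrac{1-n}2;\gamma;1\big)\,,\qquad\gamma=\tfrac56-\tfrac{2n}3\notin\mathbb Z\,.$$
By the Chu-Vandermonde identity, the terminating series equals
$$\frac{\big(\frac{2-n}6\big)_{n/2}}{(\gamma)_{n/2}}\quad(n\text{ even})\,,\qquad\qquad
\frac{\big(\frac{5-n}6\big)_{(n-1)/2}}{(\gamma)_{(n-1)/2}}\quad(n\text{ odd})\,.$$
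It can vanish only if $n\equiv2\pmod3$.
\end{proof}

\subsection{Proof of Proposition \ref{tri}}
At $\pp=0$, Lemma \ref{mom} and \eqref{ML} give $u_b=M_b[1]=L_{0,0}(b)$. This is the right side of \eqref{D} for
$$f=\mu T+\tfrac14\eta^2T^2\,.$$
Hence $D_a=0$ at $\pp=0$ for all $a\ge3$. At the same $f$, the derivative of the right side of \eqref{D} with respect to $D_c$ is $K_c(b)$. Writing $\partial_s$ for $\partial/\partial p_s$ at $\pp=0$, we obtain the triangular system
\begin{equation}\label{chain}
\partial_su_b=\sum_{c=1}^bK_c(b)\,\partial_sD_c\,,\qquad b\ge1\,.
\end{equation}

On the other hand, Lemma \ref{mom} gives
$$\partial_su_b=M_b\big[\phi_s-M_0[\phi_s]\big]\,.$$
The polynomial in brackets has degree $s$ in $\xi$, and its leading coefficient is a nonzero constant times $v^{s/2}$. By Lemma \ref{expand}, the right side is a combination of $K_0(b),\ldots,K_{s+2}(b)$ for all $b\geq0$. The coefficient of $K_{s+2}$ is a nonzero constant times $v^{s/2}\eta^{s+2}$, and therefore a nonzero constant times $v^{2s+3}$.

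At $b=0$, the right side vanishes, and so does every $K_c$ except $K_0$. Thus $K_0$ does not occur. Comparing with \eqref{chain}, we conclude that $\partial_sD_c=0$ for $c>s+2$, and that $\partial_sD_{s+2}$ is a nonzero constant times $v^{2s+3}$. \qed

\subsection{Proof of Theorem \ref{two}}
The terms satisfying (I) and (P) vanish by \cite[Theorem 1]{PP}. Remove them, and suppose that a nontrivial relation
$$\sum_\rho c_\rho\,\FZ(r,\rho)=0$$
remains, with all $\rho\in\mathcal S(g,r)$. Let $\ell$ be the greatest length of a partition with $c_\rho\ne0$. Among those of length $\ell$, choose $\sigma$ of greatest size. By the definition of $\mathcal S(g,r)$, the integers
$$e=j-|\sigma|-2\ell\,,\qquad n=r-|\sigma|-\ell$$
are nonnegative. Consider the test polynomial of weight $j$,
$$D=u_1^e\,\prod_{i=1}^\ell D_{\sigma_i+2}\,.$$

By Proposition \ref{tri}, $D$ vanishes to order $\ell$ at $\pp=0$. Hence $\langle D,\rho\rangle=0$ if $\ell(\rho)<\ell$. If $\ell(\rho)=\ell$, only the linear part of each $D_{\sigma_i+2}$ contributes. Then $\langle D,\rho\rangle=0$ unless the parts of $\rho$ can be ordered so that $\rho_i\ge\sigma_i$ for all $i$. For $c_\rho\ne0$, the choice of $\sigma$ forces $\rho=\sigma$. Proposition \ref{crit} therefore gives $\langle D,\sigma\rangle=0$.

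At $\pp=0$, we have $Z=1$ and $u_1=3vm$. By Proposition \ref{tri}, $\langle D,\sigma\rangle$ is a nonzero multiple of
$$\Res_{v=0}\ v^{1-g}\,\frac{4v+3}m\,(vm)^e\,v^{2|\sigma|+3\ell}\,dv=\big[(4v+3)(1+v)^\beta\big]_{v^n}\,,\qquad\beta=\frac{e-1}2\,.$$
The coefficient is $3$ for $n=0$. For $n\ge1$, it is
$$\binom{\beta}{n-1}\,\frac{3\beta+n+3}{n}\,.$$
The second factor is positive, since $\beta\ge-\frac12$. So the coefficient vanishes exactly when $\beta\in\{0,1,\ldots,n-2\}$, that is, when $e$ is odd and $e\le2n-3$.

The condition that $e$ be odd is (P). The inequality $e\le2n-3$ reads $3r\ge g+1+|\sigma|$, which implies (I). Thus $\sigma$ is one of the terms we removed, a contradiction. \qed

\end{document}
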